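\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A short proof of well-posedness for gKP-II]{A short proof of almost critical
local well-posedness for generalized KP-II equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Gr\"unrock's theorem that the equation
$$u_t + u_{xxx} + \partial_x^{-1}u_{yy}= (u^l)_x, \quad l \ge 3,$$
is locally well-posed in almost critical anisotropic Sobolev spaces. The only
dispersive input is one bilinear estimate in $X_{s,b}$-spaces, which we derive from
the Cauchy-Schwarz inequality. No maximal function, local smoothing or Strichartz
estimates are used, and no interpolation or dyadic decomposition is needed.
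\end{abstract}

\maketitle

This note is about the Cauchy problem
\begin{equation}\label{gKP}
u_t + u_{xxx} + \partial_x^{-1}u_{yy}= (u^l)_x, \qquad u(x,y,0)=u_0(x,y),
\qquad (x,y)\in\R^2,
\end{equation}
for the generalized Kadomtsev-Petviashvili-II equation with an integer power
$l\ge3$. Early results are due to Saut \cite{S93} and to I\'orio and Nunes \cite{IN}.
Kenig and Ziesler \cite{KZa}, \cite{KZb} treated rough data for $l=3$, and
Gr\"unrock \cite{G} came arbitrarily close to the scaling regularity for every $l\ge3$.
Our purpose is to give a simpler proof of his theorem.

\quad

We work with the data spaces of \cite{G}. Write $\xi=(k,\eta)$ for the frequency dual
to $(x,y)$, $\nu=\eta/k$ for its slope, and $\lb k\rb=(1+k^2)^{\frac12}$. For a triple
$s=(s_1,s_2,\e)$ of nonnegative numbers, $H^{(s)}$ has the norm
$$\|u_0\|_{H^{(s)}}=\|\lb k\rb^{s_1+2s_2+\e}\widehat{u_0}\|_{L^2_\xi}
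+\|\lb k\rb^{s_1}\lb\eta\rb^{s_2}\lb\nu\rb^{\e}\widehat{u_0}\|_{L^2_\xi}.$$
It is convenient to merge the two terms. Put
$$N=\lb k\rb,\qquad M=N^2+|\eta|,\qquad R=N+|\nu|,\qquad w=N^{s_1}M^{s_2}R^{\e}.$$
Then $\|u_0\|_{H^{(s)}}\sim\|w\widehat{u_0}\|_{L^2_\xi}$. Indeed, $w$ dominates both of
the original weights. It is comparable to the first if $|k|\ge1$ and $|\eta|\le k^2$,
and to the second otherwise. The symbols $N,M,R,w$ are even in $\xi$ and satisfy
\begin{equation}\label{NMR}
1\le N\le R,\qquad |k|R\le M\le NR.
\end{equation}
The same letters will denote the corresponding Fourier multipliers, and an index $j$
means evaluation at $\xi_j=(k_j,\eta_j)$.

\quad

The proof in \cite{G} interpolates between three multilinear estimates. The first
comes from the local smoothing effect and the difficult maximal function estimate of
Kenig and Ziesler. The second comes from the bilinear Strichartz estimate in
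\cite[Theorem 3.3]{H}, and the third from a further bilinear estimate with
$y$-derivatives, \cite[Lemma 1]{G}. We replace all of these by Lemma \ref{bilinear}
below, which is proved from scratch. From \cite{G} we keep the plan of forming two
products in $L^2$ and putting the other factors in $L^\infty$, as well as the ordering
of the factors by their frequencies.

The solution spaces are those of Bourgain's method \cite{B93}. Let
$\phi(\xi)=k^3-\eta^2/k$, let $W(t)$ be the linear group with symbol $e^{it\phi}$, and set
$$\|u\|_{X_{0,b}}=\|\lb\tau-\phi(\xi)\rb^b\,\widehat u\|_{L^2_{\xi\tau}},\qquad
\|u\|_{X_{(s),b}}=\|wu\|_{X_{0,b}}.$$
By the above, the second norm is equivalent to the one used in \cite{G}. The
restrictions of elements of $X_{(s),b}$ to $|t|\le\delta$ form the space
$X_{(s),b}(\delta)$, with the quotient norm. A solution of \eqref{gKP} is a fixed point of
$$\Lambda u(t)=W(t)u_0+\int_0^tW(t-t')\,\partial_x(u^l)(t')\,dt'.$$
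Throughout we abbreviate
$$\sigma=\frac{l-3}{2(l-1)}=\frac12-\frac1{l-1}.$$

\begin{theorem}\label{lwp}
Assume $s_1\ge\frac12$, $s_2\ge\sigma$ and $0<\e\le1$. There is $b>\frac12$, and for
each $r>0$ there is $\delta=\delta(r)>0$, with the following property. If
$\|u_0\|_{H^{(s)}}\le r$, then \eqref{gKP} has exactly one solution
$u\in X_{(s),b}(\delta)$. It belongs to $C([-\delta,\delta],H^{(s)})$, and $u_0\mapsto u$
is Lipschitz continuous from this ball of $H^{(s)}$ to $X_{(s),b}(\delta)$.
\end{theorem}

This contains \cite[Theorem 1]{G}, where $s_1>\frac12$ and $\e\le\min(s_1,1)$ are
assumed. The slightly larger range requires no extra work. Since the scaling threshold
is $s_1+2s_2+\e=\frac12+2\sigma$, the result is still subcritical. As in \cite{G}, it
is a consequence of a multilinear estimate, which we obtain without any restriction on
the time supports.

\begin{theorem}\label{multest}
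Let $s$ be as in Theorem \ref{lwp} and $\theta=\min(\frac{\e}{3},\frac1{6l})$. Then for
every $b>\frac12$
$$\Big\|\partial_x\prod_{j=1}^lu_j\Big\|_{X_{(s),\theta-\frac12}}\ls
\prod_{j=1}^l\|u_j\|_{X_{(s),b}}.$$
\end{theorem}

Theorem \ref{lwp} follows in the standard way. We use the following linear facts,
which do not depend on the particular phase or weight (see \cite[Section 2]{GTV97}, or
\cite[Section 2]{H} for KP-II). If $\frac12<b\le b'+1\le1$ and $0<\delta\le1$, then
$X_{(s),b}(\delta)\subset C([-\delta,\delta],H^{(s)})$ and
$$\Big\|W(t)u_0+\int_0^tW(t-t')F(t')\,dt'\Big\|_{X_{(s),b}(\delta)}\ls
\|u_0\|_{H^{(s)}}+\delta^{1+b'-b}\|F\|_{X_{(s),b'}}.$$
Take $b'=\theta-\frac12$ and $b=\frac{1+\theta}2$. Let $\widetilde\Lambda$ be the map
belonging to a second datum $\widetilde u_0$. Theorem \ref{multest}, applied to
extensions of $u$ and $\widetilde u$, gives in the norm of $X_{(s),b}(\delta)$
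$$\|\Lambda u-\widetilde\Lambda\widetilde u\|\le C\|u_0-\widetilde u_0\|_{H^{(s)}}
+C\delta^{\frac\theta2}(\|u\|+\|\widetilde u\|)^{l-1}\|u-\widetilde u\|.$$
If $C\delta^{\frac\theta2}(4Cr)^{l-1}\le\frac12$, then $\Lambda$ is a contraction of the
closed ball of radius $2Cr$, and its fixed point is a Lipschitz function of $u_0$. The
same inequality shows that any two solutions in $X_{(s),b}(\delta)$ with equal data agree
on an interval whose length depends only on their norms. Translating in time and
repeating this finitely often gives uniqueness in the whole space. This is the only
place where results from the literature are used.

\quad

For the proof of Theorem \ref{multest} we record two calculus inequalities, both
uniform in $c\in\R$:
\begin{align}
\int_\R\lb x\rb^{-p}\lb x-c\rb^{-q}\,dx&\ls\lb c\rb^{-q}&&(0\le q<1<p),\label{cal1}\\
\int_\R\lb x\rb^{-p}|x-c|^{-q}\,dx&\ls1&&(p\ge0,\quad 0\le q<1<p+q).\label{cal2}
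\end{align}
To see them, split the first integral at $|x-c|=|c|/2$ and the second at $|x-c|=1$.

The following lemma has two parameters. With $\theta$ we lower the modulation exponent of
$u$ below $\frac12$, and the loss in derivatives falls on $v$ alone. This does the job of
the maximal function estimate in \cite{G}. With $\gamma$ we move powers of $R$ from $v$ to
$u$, which takes care of the $y$-derivatives.\footnote{Formally, $\gamma=\theta=0$ is the
inhomogeneous version of the bilinear Strichartz estimate, see \cite[Theorem 3.3]{H} and the
earlier papers cited there. The reduction by Cauchy-Schwarz goes back to \cite{B93} and
\cite{KPV96} and is developed systematically in \cite{T01} and \cite{COS}. The identity
\eqref{res} is the resonance relation of \cite{B93}. A gain from the difference of the slopes
is present in \cite[Lemma 1]{G} and, in three dimensions, in \cite[Theorem 2.1]{KL}. Koch and Li
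also use the variable called $\beta$ below, and they gain from a restriction of the slope of
the low frequency factor.}

\begin{lemma}\label{bilinear}
Let $\gamma\ge0$ and $\theta>0$ satisfy $\gamma+3\theta<\frac12$, and let $b>\frac12$. Then
\begin{equation}\label{bil}
\|uv\|_{L^2_{xyt}}\ls\|N^{-\frac12}R^{\gamma}u\|_{X_{0,\frac12-\theta}}
\|N^{\frac12}R^{3\theta-\gamma}v\|_{X_{0,b}}.
\end{equation}
\end{lemma}

\begin{proof}
Split $u$ and $v$ according to the sign of $k$. Conjugating a factor reverses this sign and
leaves $|uv|$ unchanged. It also preserves the norms on the right, because $\phi$ is odd. So
we may assume that $\widehat u$ and $\widehat v$ are supported in $\{k>0\}$. Apply
Cauchy-Schwarz to the convolution $\widehat u*\widehat v(\xi,\tau)$ and integrate in $\tau_2$
by \eqref{cal1}, with $p=2b$ and $q=1-2\theta$. It then suffices to bound
$$I=\int_{0<k_2<k}\frac{N_1}{N_2}\Big(\frac{R_2}{R_1}\Big)^{2\gamma}
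\frac{R_2^{-6\theta}\,d\xi_2}{|\tau-\phi(\xi_1)-\phi(\xi_2)|^{1-2\theta}},
\qquad\xi_1=\xi-\xi_2,$$
uniformly in $(\xi,\tau)$. We introduce new variables $h\in(0,1)$ and $\beta\in\R$ by
$$k_2=hk,\qquad\nu_1-\nu_2=k\beta.$$
Since $\nu=(1-h)\nu_1+h\nu_2$, we have $\nu_2=\nu-(1-h)k\beta$, and therefore
$d\xi_2=k^3h(1-h)\,dh\,d\beta$. Moreover,
\begin{equation}\label{res}
\phi(\xi)-\phi(\xi_1)-\phi(\xi_2)=3kk_1k_2+\frac{k_1k_2}{k}(\nu_1-\nu_2)^2
=k^3h(1-h)(3+\beta^2).
\end{equation}

Next we estimate the weights. From $hN_1\le N_2$, $hk\le N_2$, $N_1\le R_1$ and
$R_2\le N_2+R_1+k|\beta|$ we get
$$\frac{hN_1}{N_2}\le1,\quad\frac{hN_1}{N_2}\,\frac{R_2}{R_1}\le2+|\beta|,
\quad\text{hence}\quad
\frac{hN_1}{N_2}\Big(\frac{R_2}{R_1}\Big)^{2\gamma}\ls\lb\beta\rb^{2\gamma}.$$
With $c=\nu/k$ we have $|\beta-c|\le|\nu_2|/k+h|\beta|$. As $R_2\ge hk+|\nu_2|$, this gives
$$R_2\ge k\max\Big(h,\frac{|\beta-c|}{\lb\beta\rb}\Big).$$
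When these bounds are inserted in $I$, the powers of $k$ cancel. Writing
$a=(\phi(\xi)-\tau)/k^3$ and $z=a/(3+\beta^2)$, we are left with
$$I\ls\int_\R\lb\beta\rb^{2\gamma+4\theta-2}\int_0^1
\max\Big(h,\frac{|\beta-c|}{\lb\beta\rb}\Big)^{-6\theta}
\frac{dh}{|h(1-h)-z|^{1-2\theta}}\,d\beta.$$

On $h\le\frac14$ the derivative of $h(1-h)$ is at least $\frac12$. So this part of the inner
integral is $\ls\lb\beta\rb^{6\theta}|\beta-c|^{-6\theta}$. On $h\ge\frac14$ the maximum is at
least $\frac14$. By scaling, and since $\theta<\frac14$, this part is at most a constant times
$$\int_\R\frac{dh}{|(h-\frac12)^2-(\frac14-z)|^{1-2\theta}}
\ls\Big|\frac14-z\Big|^{2\theta-\frac12}
\ls\frac{\lb\beta\rb^{1-4\theta}}{\big||\beta|-c'\big|^{1-4\theta}}.$$
Here $c'=|3-4a|^{\frac12}$, and we used
$4(3+\beta^2)|\frac14-z|=|\beta^2+3-4a|\ge(|\beta|-c')^2$. Altogether
$$I\ls\int_\R\frac{d\beta}{\lb\beta\rb^{2-2\gamma-10\theta}|\beta-c|^{6\theta}}
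+\int_0^\infty\frac{d\beta}{\lb\beta\rb^{1-2\gamma}|\beta-c'|^{1-4\theta}}.$$
Both integrals are of the form \eqref{cal2} with $0<q<1$ and $p+q=2-2\gamma-4\theta>1$.
Thus $I\ls1$.
\end{proof}

What remains is a pointwise comparison of weights.

\begin{proof}[Proof of Theorem \ref{multest}] \hfill

1. Put $v_j=wu_j$ for $1\le j\le l$. By duality we have to show
\begin{equation}\label{form}
\int_*\mu\prod_{j=0}^l\widehat{v_j}(\xi_j,\tau_j)\ls\|v_0\|_{X_{0,\frac12-\theta}}
\prod_{j=1}^l\|v_j\|_{X_{0,b}},\qquad\mu=\frac{|k_0|w_0}{w_1\cdots w_l},
\end{equation}
where $*$ stands for the set $\sum_{j=0}^l(\xi_j,\tau_j)=0$. We may assume
$\widehat{v_j}\ge0$. By monotone convergence we may also take these functions bounded, with
compact support in $\{k\ne0\}$. Since $\mu$ is symmetric in $\xi_1,\dots,\xi_l$, it is enough
to integrate over the region
\begin{equation}\label{order}
|k_1|\ge|k_2|,\dots,|k_l|,\qquad M_2\ge M_3\ge\dots\ge M_l.
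\end{equation}
Set $\gamma=\sigma+3\theta$. Then $\gamma+3\theta\le\sigma+\frac1l<\frac12$, so that Lemma
\ref{bilinear} is available both with this $\gamma$ and with $0$ in its place.

\quad

2. We first estimate the numerator of $\mu$. In the region \eqref{order} we have
$N_0\ls N_1$ and $M_0\ls\rho M_1$, where $\rho=1+M_2/M_1$. Using \eqref{NMR}, $\e\le1$ and
$\frac12+s_1-\e\ge0$, we find
\begin{align*}
|k_0|w_0&\le N_0^{1+s_1-\e}M_0^{s_2+\e}
\ls(N_0N_1)^{\frac12}N_1^{s_1-\e}M_1^{s_2+\e}\rho^{s_2+\e}\\
&\le(N_0N_1)^{\frac12}w_1\,\rho^{s_2+\e}.
\end{align*}
Because $|k_2|\le|k_1|$ and $|k_1|R_1\le M_1$,
$$M_2=N_2^2+|k_2||\nu_2|\le N_1^2+|k_1|R_2\le M_1\Big(1+\frac{R_2}{R_1}\Big).$$
Hence $\rho\ls1+R_2/R_1\ls R_2$, and clearly $\rho\ls M_2$. The exponent $s_2+\e$ is the sum
of the three nonnegative numbers $\gamma$, $s_2-\sigma$ and $\e-3\theta$. Therefore
$$\rho^{s_2+\e}\ls\Big(1+\frac{R_2}{R_1}\Big)^{\gamma}M_2^{s_2-\sigma}R_2^{\e-3\theta}.$$
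We now divide by $w_1\cdots w_l$. Since
$w\ge N^{\frac12}M^{s_2}R^{\e}\ge N^{\frac12}M^\sigma R^{3\theta}$, the result is
\begin{equation}\label{mu}
\mu\ls(N_0N_1)^{\frac12}\Big(1+\frac{R_2}{R_1}\Big)^{\gamma}
\prod_{j=2}^lN_j^{-\frac12}M_j^{-\sigma}R_j^{-3\theta}.
\end{equation}

\quad

3. By \eqref{order} and $2\sigma=\frac{l-3}{l-1}$ we have
$(M_2M_3)^\sigma\ge\prod_{j\ge4}M_j^{\frac1{l-1}}$. Also $\sigma+\frac1{l-1}=\frac12$, and
$R^3\ge NM$ by \eqref{NMR}. It follows that
\begin{equation}\label{shift}
\prod_{j=2}^lN_j^{-\frac12}M_j^{-\sigma}R_j^{-3\theta}
\le(N_2N_3)^{-\frac12}(R_2R_3)^{-3\theta}\prod_{j\ge4}(N_jM_j)^{-\frac12-\theta},
\end{equation}
where the last product is empty if $l=3$.

\quad

4. Insert \eqref{mu} and \eqref{shift} into \eqref{form}, use
$(1+R_2/R_1)^\gamma\le1+(R_2/R_1)^\gamma$, and then drop the restriction \eqref{order}. By
Plancherel and H\"older, the resulting integral is at most a constant times the sum over
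$\lambda\in\{0,\gamma\}$ of
\begin{multline*}
\|(N^{\frac12}v_0)(N^{-\frac12}R^{-3\theta}v_3)\|_{L^2_{xyt}}\,
\|(N^{\frac12}R^{-\lambda}v_1)(N^{-\frac12}R^{\lambda-3\theta}v_2)\|_{L^2_{xyt}}\\
\times\prod_{j\ge4}\|(NM)^{-\frac12-\theta}v_j\|_{L^\infty_{xyt}}.
\end{multline*}
Lemma \ref{bilinear} bounds the first factor by
$\|v_0\|_{X_{0,\frac12-\theta}}\|v_3\|_{X_{0,b}}$ and the second by
$\|v_1\|_{X_{0,b}}\|v_2\|_{X_{0,b}}$. Finally, $NM\ge\lb k\rb\lb\eta\rb$ shows that
$(NM)^{-\frac12-\theta}\lb\tau-\phi(\xi)\rb^{-b}$ lies in $L^2_{\xi\tau}$. So by Cauchy-Schwarz
$$\|(NM)^{-\frac12-\theta}v_j\|_{L^\infty_{xyt}}
\ls\|(NM)^{-\frac12-\theta}\widehat{v_j}\|_{L^1_{\xi\tau}}\ls\|v_j\|_{X_{0,b}}.$$
This proves \eqref{form}.\footnote{Applied to $u_2\cdots u_l$ alone, Steps 3 and 4 give
$\|u_2\cdots u_l\|_{L^2_{xyt}}\ls\prod_{j\ge2}\|u_j\|_{X_{(s),b}}$. Hence the product in
Theorem \ref{multest} is the ordinary pointwise product, and it belongs to $L^1(\R^3)$.}
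\end{proof}

\end{document}
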